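\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dV}{\,d\mathcal V}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Uniqueness without duality]{The porous medium equation with measure data \\ on Cartan-Hadamard manifolds: \\ uniqueness without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Porous medium equation; measure data; Cartan-Hadamard manifolds; uniqueness; energy methods; initial trace.}

\begin{abstract}
We give a short proof of the theorem of Grillo, Muratori and Punzo that a nonnegative weak solution of the porous medium equation on a Cartan-Hadamard manifold is determined by its initial measure. The main observation is that the difference of the potentials of two solutions cannot move away, in the Dirichlet norm, from the cone of nonpositive functions. This replaces both the dual problem and the pointwise potential theory of the original proof, and shows that the lower bound on the Ricci curvature assumed there is unnecessary. We also prove existence of solutions and of initial traces for signed measures, again with no lower curvature bound.
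\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta(u^m) & \text{in } M\times(0,\infty)\,,\\
u=\mu & \text{on } M\times\{0\}\,.
\end{cases}
\end{equation}
Here $m>1$, $u^m:=|u|^{m-1}u$, the datum $\mu$ is a finite Radon measure, and $M$ is a \emph{Cartan-Hadamard manifold} (complete, simply connected, of nonpositive sectional curvature) of dimension $N\ge3$.

\smallskip
In $\mathbb R^N$, uniqueness of nonnegative solutions is due to Pierre \cite{Pierre}. Grillo, Muratori and Punzo adapted his method to weighted fractional equations in \cite{GMPfrac}, and to problem \eqref{pme} in \cite{GMP}. The latter paper proves existence on every Cartan-Hadamard manifold. It proves uniqueness of nonnegative solutions, and existence of initial traces, when the radial Ricci curvature is at least $-C(1+\operatorname{dist}(x,o)^2)$. A theory of initial traces for Euclidean equations with rough weights has since been developed in \cite{GMPS}. For data that are sufficiently integrable functions, uniqueness follows from the much easier energy argument of Ole\u{\i}nik, Kalashnikov and Chzhou \cite{OKC}. General results of this kind can be found in \cite{DEJ} for data in $L^1\cap L^\infty$ and in \cite{Chang} for data in $L^{m+1}$. They do not reach general measures, whose potentials may have infinite energy.

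\smallskip
Pierre's method starts from two solutions $u_1,u_2$ with the same datum and, for $h>0$, considers
\[
W(t)=(-\Delta)^{-1}\left[u_2(t+h)-u_1(t)\right].
\]
This function solves $W_t=a\,\Delta W$ with a merely measurable coefficient $a\ge0$, and the goal is to prove $W\le0$. In \cite{GMP} this is achieved by solving the dual equation through a two-parameter approximation. The dual solution is only a curve of measures, so the potentials must be shown to converge at \emph{every} point as $t\to0$. That requires mean-value inequalities on the level sets of the Green function. The Ricci bound serves to integrate by parts and to prevent the dual solution from losing mass.

Our purpose is to show that these steps can be avoided. We keep Pierre's function $W$ and study its distance, in the norm $\|\nabla\cdot\|_2$, from the cone of nonpositive functions. Expanding a square shows that this distance is nonincreasing in time. By dominated convergence it tends to zero as $t\to0$, even though $\|\nabla W(t)\|_2$ may blow up. Hence $W\le0$. The argument involves no auxiliary evolution problem, no estimate on the Green function, no smoothing effect and no regularity theory for the equation.

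\smallskip
Besides the function $W$, some other ideas have earlier sources. Viewing the equation as a monotone flow in $H^{-1}$ goes back to Brezis \cite{Bre71}. The distance from a convex set is a classical tool in the study of invariant sets of nonlinear semigroups, see \cite[Chapter IV]{Bre73} and \cite{Bar}. Our Lemma \ref{key} was suggested by the Lewy-Stampacchia inequality for the obstacle problem \cite{LewySt}. What we believe to be new is the use of this distance to treat measure data. The existence proof is included to make the well-posedness theory self-contained, and its tools are standard: Moser iteration (see \cite{BG} for smoothing effects on manifolds) and an $L^1$ bound for $\nabla(u^m)$ in the spirit of \cite{AD}. The latter bound replaces the barriers and the second-order cut-off functions of \cite{GMP}. The mean-value inequalities and the formula for the Green function obtained in \cite{GMP} are neither used nor reproved here.

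\smallskip
Section \ref{stat} contains the definition of solution and the statements. Section \ref{prel} collects elementary facts on the Dirichlet norm. Solutions are constructed in Section \ref{exi}. Section \ref{uni} deals with uniqueness and then with initial traces. The proof of uniqueness does not depend on Section \ref{exi}.

\begin{oss}
The proof of uniqueness only requires that $M$ be complete and that $\|v\|_q\le C\|\nabla v\|_2$ on $C_c^\infty(M)$ for some $q\in[2,\infty)$. In particular, it covers the manifolds of \cite[Remark 1.1]{GMP}. It also applies to every $m>0$, see Remark \ref{final}.
\end{oss}

\section{Statements of the results}\label{stat}
Throughout, $m>1$ and $M$ is a Cartan-Hadamard manifold of dimension $N\ge3$, with Riemannian measure $\mathcal V$. We write $\mathcal M_F(M)$ for the finite signed Radon measures, $\mathcal M_F^+(M)$ for the nonnegative ones, and $C_b(M)$ for the bounded continuous functions. The notion of solution is that of \cite[Definition 2.1]{GMP}.

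\begin{den}\label{defsol}
A function $u$ is a \emph{weak solution of the equation} if, for all $\tau>0$,
\begin{equation}\label{class}
u\in L^\infty((0,\infty);L^1(M))\cap L^\infty(M\times(\tau,\infty))\,,\qquad \nabla(u^m)\in L^2(M\times(\tau,\infty))\,,
\end{equation}
and, for all $\varphi\in C_c^\infty(M\times(0,\infty))$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_M u\,\varphi_t\dV dt=\int_0^\infty\!\!\int_M\langle\nabla(u^m),\nabla\varphi\rangle\dV dt\,.
\end{equation}
It is a \emph{weak solution of problem \eqref{pme}} if in addition, for all $\phi\in C_b(M)$,
\begin{equation}\label{init}
\lim_{t\to0}\int_M u(t)\,\phi\dV=\int_M\phi\,d\mu\,.
\end{equation}
\end{den}

Values at individual times refer to the weakly continuous representative given by Lemma \ref{pot}. When \eqref{init} is a hypothesis, an essential limit suffices. We set
\[
\alpha:=\frac{N}{(m-1)N+2}\,,\qquad \beta:=\frac{2}{(m-1)N+2}\,,
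\]
so that $\alpha/\beta=N/2$ and $\alpha(m-1)+\beta=1$.

\begin{thm}[Existence]\label{thmexi}
For every $\mu\in\mathcal M_F(M)$, problem \eqref{pme} has a weak solution $u$ such that
\[
\int_M u(t)\dV=\mu(M)\qquad\text{and}\qquad\|u(t)\|_\infty\le K\,t^{-\alpha}\,|\mu|(M)^\beta\qquad\text{for all } t>0\,,
\]
with $K=K(m,N)$. If $\mu\ge0$, one can take $u\ge0$.
\end{thm}

\begin{thm}[Uniqueness]\label{thmuni}
For every $\mu\in\mathcal M_F^+(M)$, problem \eqref{pme} has at most one nonnegative weak solution.
\end{thm}

\begin{thm}[Initial trace]\label{thmtra}
For every weak solution $u$ of the equation there is a unique $\mu\in\mathcal M_F(M)$ for which \eqref{init} holds whenever $\phi\in C_c(M)$ or $\phi$ is constant. If $u\ge0$, then $\mu\ge0$ and \eqref{init} holds for all $\phi\in C_b(M)$.
\end{thm}

These are Theorems 2.2--2.4 of \cite{GMP}, with the Ricci bound removed from the last two. By Theorem \ref{thmtra}, in Theorem \ref{thmuni} it is enough to assume \eqref{init} for $\phi\in C_c(M)$.

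\section{Preliminaries in analysis on manifolds}\label{prel}
\subsection{The energy space and potentials}
Fix $o\in M$, let $B_R$ be the open ball of radius $R$ about $o$, and put
\[
\xi_R(x):=\min\left\{1,\left(2-\operatorname{dist}(x,o)/R\right)_+\right\}.
\]
Then $\xi_R$ has compact support, $\xi_R=1$ on $B_R$, and $|\nabla\xi_R|\le1/R$. Let $q:=2N/(N-2)$ and let $q'$ be its conjugate exponent. On a Cartan-Hadamard manifold one has the Sobolev inequality
\begin{equation}\label{sob}
\|v\|_q\le C_N\|\nabla v\|_2\qquad\text{for all } v\in C_c^\infty(M)\,,
\end{equation}
with $C_N$ depending only on $N$, see \cite[Chapter 8]{Hebey}. Therefore the completion $H$ of $C_c^\infty(M)$ with respect to
\[
(v,w)_H:=\int_M\langle\nabla v,\nabla w\rangle\dV
\]
is a Hilbert space of functions, continuously embedded in $L^q(M)$. We recall two standard facts.
\begin{enumerate}[(a)]
\item If $v$ and $\nabla v$ are in $L^2(M)$, then $v\in H$. Indeed, $\xi_Rv\in H$ and $\nabla(\xi_Rv)\to\nabla v$ in $L^2(M)$.
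\item If $v\in H$ and $k\ge0$, then $(v-k)_+\in H$, with gradient $\chi_{\{v>k\}}\nabla v$. In particular, $(v,v_+)_H=\|v_+\|_H^2$.
\end{enumerate}

For $f\in L^{q'}(M)$, the Riesz representation theorem defines the \emph{potential} $\G f\in H$ by
\begin{equation}\label{defG}
(\G f,v)_H=\int_M f\,v\dV\qquad\text{for all } v\in H\,.
\end{equation}
The operator $\G:L^{q'}(M)\to H$ is linear, bounded and injective, and $\int_M f\,\G g\dV=\int_M g\,\G f\dV$. It has two further properties.
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item If $f\ge0$, then $\G f\ge0$. To see this, take $v=(-\G f)_+$ in \eqref{defG}.
\item If $\phi\in C_c^\infty(M)$, then $\G\phi\in C_b(M)$. Indeed, $\G\phi$ is smooth because $-\Delta\G\phi=\phi$. If $k$ is the maximum of $|\G\phi|$ on $\operatorname{supp}\phi$, the choices $v=(\pm\G\phi-k)_+$ in \eqref{defG} give $\|v\|_H=0$, that is $|\G\phi|\le k$.
\end{enumerate}

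\subsection{The equation for the potential of a solution}

\begin{lem}\label{pot}
Every weak solution $u$ of the equation has a representative that is weakly continuous from $(0,\infty)$ to $L^{q'}(M)$. Moreover, $u^m\in L^2_{\rm loc}((0,\infty);H)$ and
\begin{equation}\label{poteq}
\G u(t)-\G u(s)=-\int_s^t u^m(r)\,dr\quad\text{in } H\,,\qquad\text{for all } t>s>0\,.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{class}, $u\in L^\infty((\tau,\infty);L^p(M))$ for all $p\in[1,\infty]$ and $\tau>0$. Hence $\G u$ is well defined, and $u^m\in L^2_{\rm loc}((0,\infty);H)$ by (a). Choosing $\varphi=\eta(t)v(x)$ in \eqref{weak} gives
\[
\int_0^\infty\eta'\,(\G u,v)_H\,dt=\int_0^\infty\eta\,(u^m,v)_H\,dt
\]
for $\eta\in C_c^\infty((0,\infty))$ and $v\in C_c^\infty(M)$, and by density for $v\in H$. Thus $\G u$ agrees, outside a null set of times, with a locally absolutely continuous curve $U$ in $H$ such that $U'=-u^m$.

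Let $s\to t>0$ outside that null set. Then $u(s)$ is bounded in $L^{q'}(M)$, and each of its weak limit points $f$ satisfies $\G f=U(t)$. Since $\G$ is injective there is only one such $f$, and we take it as $u(t)$. The same argument shows that this representative is weakly continuous.
\end{proof}

Bounds in $L^p(M)$ and nonnegativity pass to weak limits, so the representative satisfies them at every time.

\section{Existence of weak solutions: proof}\label{exi}
\subsection{Estimates for the approximate problems}
For $n\ge1$ let
\[
\Phi_n(s):=m\int_0^s\left(r^2+n^{-2}\right)^{\frac{m-1}2}dr\,.
\]
Then $\Phi_n(s)\to s^m$ locally uniformly, $\Phi_n'(s)>m|s|^{m-1}$, and $|\Phi_n(s)|\le m|s|(1+|s|)^{m-1}$. Given $f\in C_c^\infty(B_R)$, consider
\begin{equation}\label{approx}
v_t=\Delta\Phi_n(v)\ \text{ in } B_R\times(0,\infty)\,,\qquad v=0\ \text{ on }\partial B_R\times(0,\infty)\,,\qquad v(0)=f\,.
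\end{equation}
In normal coordinates this is a nondegenerate quasilinear problem, with smooth coefficients, on a Euclidean ball. By the classical theory \cite[Chapter V, Theorem 6.1]{LSU} (see also \cite[Section 3.1]{Vaz}), it has a solution $v\in C^{2,1}(\overline B_R\times[0,\infty))$ with $\min f\le v\le\max f$. We extend $v$ by zero outside $B_R$.

\begin{lem}\label{est}
Suppose that $\|f\|_1\le A$. Then $\|v(t)\|_p$ is nonincreasing for every $p\in[1,\infty)$, and for all $t>0$
\begin{gather}
\|v(t)\|_\infty\le K\,t^{-\alpha}A^\beta\,,\label{smooth}\\
\int_t^\infty\|\nabla(v^m)\|_2^2\,dr\le\int_t^\infty\|\nabla\Phi_n(v)\|_2^2\,dr\le A\,\Phi_1\big(Kt^{-\alpha}A^\beta\big)\,,\label{energy}\\
\int_0^t\|\nabla(v^m)\|_1\,dr\le L\,t^{\beta/2}\,,\label{flux}
\end{gather}
where $K=K(m,N)$ and $L=L(m,N,A)$.
\end{lem}
\begin{proof}
If $j\in C^2(\mathbb R)$ is convex and $j'(0)=0$, then
\begin{equation}\label{entropy}
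\frac d{dt}\int_{B_R}j(v)\dV=-\int_{B_R}j''(v)\,\Phi_n'(v)\,|\nabla v|^2\dV\le0\,.
\end{equation}
Take $j(s)=(s^2+\delta)^{p/2}$ and let $\delta\to0$. This proves that the norms are nonincreasing and, by Fatou's lemma, that for $p>1$ and $t>s\ge0$
\begin{equation}\label{Lp}
mp(p-1)\int_s^t\!\!\int_{\{v\ne0\}}|v|^{p+m-3}\,|\nabla v|^2\dV dr\le\|v(s)\|_p^p\,.
\end{equation}

Let $\kappa:=N/(N-2)$. For $p\ge2$, apply \eqref{sob} to $|v|^{(p+m-1)/2}$ and use \eqref{Lp} together with the monotonicity of the norms. Since $p(p-1)/(p+m-1)^2\ge2/(m+1)^2$, we obtain
\[
(t-s)\,\|v(t)\|_{\kappa(p+m-1)}^{p+m-1}\le C\,\|v(s)\|_p^p\,.
\]
Here and in the rest of the proof, $C$ depends only on $m$ and $N$. Put
\[
p_0:=2\,,\quad p_{i+1}:=\kappa(p_i+m-1)\,,\quad t_i:=(1-2^{-i-1})\,t\,,\quad y_i:=\|v(t_i)\|_{p_i}^{p_i\kappa^{-i}}.
\]
Then $y_{i+1}\le(C2^i/t)^{\kappa^{-i}}y_i$. Since $\sum_{i\ge0}\kappa^{-i}=N/2$ and $p_i\kappa^{-i}\to2+(m-1)N/2=1+1/\beta$, iterating gives
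\[
\|v(t)\|_\infty^{1+1/\beta}\le C\,t^{-N/2}\,\|v(t/2)\|_2^2\le C\,t^{-\alpha/\beta}A\,\|v(t/2)\|_\infty\,.
\]
For each $T>0$, the finite number $S:=\sup_{0<t<T}t^\alpha\|v(t)\|_\infty$ therefore satisfies $S^{1+1/\beta}\le CAS$. This is \eqref{smooth}.

For \eqref{energy}, take $j(s)=\int_0^s\Phi_n$ in \eqref{entropy} and note that $0\le j(s)\le|s|\,\Phi_1(|s|)$.

Finally, write $|\nabla(v^m)|=m\,|v|^{1/2}\,|v|^{m-3/2}|\nabla v|$ on $\{v\neq0\}$. The Cauchy-Schwarz inequality, \eqref{Lp} with $p=m$, and \eqref{smooth} yield
\[
\int_t^{2t}\|\nabla(v^m)\|_1\,dr\le C\left(tA\,\|v(t)\|_m^m\right)^{1/2}\le C\,A^{1+\beta(m-1)/2}\,t^{\beta/2}\,.
\]
Summing over dyadic intervals gives \eqref{flux}.
\end{proof}

\subsection{Passage to the limit}
The next lemma will be used to enlarge the class of test functions in the initial condition.

\begin{lem}\label{tight}
Let $\mu\in\mathcal M_F(M)$. If $\|u(t)\|_1\le|\mu|(M)$ for all $t>0$ and \eqref{init} holds for all $\phi\in C_c^\infty(M)$, then it holds for all $\phi\in C_b(M)$.
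\end{lem}
\begin{proof}
By density, \eqref{init} holds on $C_c(M)$. Testing with $\phi\in C_c(B_R)$, $|\phi|\le1$, shows that $\liminf_{t\to0}\|u(t)\|_{L^1(B_R)}\ge|\mu|(B_R)$. Hence $\limsup_{t\to0}\|u(t)\|_{L^1(M\setminus B_R)}\le|\mu|(M\setminus B_R)$. Splitting $\phi\in C_b(M)$ as $\xi_R\phi+(1-\xi_R)\phi$, we get
\[
\limsup_{t\to0}\left|\int_M u(t)\,\phi\dV-\int_M\phi\,d\mu\right|\le2\,\|\phi\|_\infty\,|\mu|(M\setminus B_R)\,,
\]
and the right-hand side vanishes as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexi}]
Let $A:=|\mu|(M)$. By truncating $\mu$ and mollifying it in normal coordinates, we find $R_n\to\infty$ and $f_n\in C_c^\infty(B_{R_n})$ such that $\|f_n\|_1\le A$ and $\int_Mf_n\phi\dV\to\int_M\phi\,d\mu$ for all $\phi\in C_c(M)$. Let $u_n$ solve \eqref{approx} on $B_{R_n}$ with datum $f_n$. If $\mu\ge0$, then $f_n\ge0$ and $u_n\ge0$.

Fix a ball $B$ and $T>\tau>0$, and let $n$ be large. By Lemma \ref{est}, $u_n$ is bounded on $B\times[\tau,T]$, $u_n^m$ is bounded in $L^2((\tau,T);H^1(B))$, and $(u_n)_t$ is bounded in $L^2((\tau,T);H^{-1}(B))$. Since $L^2(B)$ is compactly embedded in $H^{-1}(B)$, the Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence that converges to some $u$ in $C([\tau,T];H^{-1}(B))$, for all $B,\tau,T$. In particular, $u_n(t)\rightharpoonup u(t)$ in $L^2_{\rm loc}(M)$ for every $t>0$. For $0\le\zeta\in C_c^\infty(B)$ we have
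\[
\begin{aligned}
2^{1-m}\int_\tau^T\!\!\int_B\zeta\,|u_n-u_k|^{m+1}\dV dt&\le\int_\tau^T\!\!\int_B(u_n-u_k)\,\zeta\,(u_n^m-u_k^m)\dV dt\\
&\le\int_\tau^T\|u_n-u_k\|_{H^{-1}(B)}\,\|\zeta(u_n^m-u_k^m)\|_{H_0^1(B)}\,dt\,,
\end{aligned}
\]
which tends to zero as $n,k\to\infty$. Along a further subsequence, then, $u_n\to u$ almost everywhere. By \eqref{smooth} and \eqref{energy}, both $\nabla\Phi_n(u_n)$ and $\nabla(u_n^m)$ converge weakly to $\nabla(u^m)$ in $L^2(M\times(\tau,\infty))$. It follows that $u$ satisfies \eqref{weak}. By lower semicontinuity, it also satisfies $\|u(t)\|_1\le A$, \eqref{class}, \eqref{smooth} and \eqref{flux}.

We turn to the initial condition. For $\phi\in C_c^\infty(M)$ and $n$ large,
\[
\left|\int_M(u_n(t)-f_n)\,\phi\dV\right|=\left|\int_0^t\!\!\int_M\Phi_n(u_n)\,\Delta\phi\dV dr\right|\le mA\,\|\Delta\phi\|_\infty\int_0^t\big(1+KA^\beta r^{-\alpha}\big)^{m-1}dr\,.
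\]
The last integral is finite because $\alpha(m-1)<1$. Letting $n\to\infty$ and then $t\to0$ gives \eqref{init} on $C_c^\infty(M)$, and Lemma \ref{tight} extends it to $C_b(M)$.

Finally, let $\phi$ be Lipschitz with compact support. Taking the scalar product of \eqref{poteq} with $\phi$ in $H$ and using \eqref{flux}, we find
\begin{equation}\label{lip}
\left|\int_M(u(t)-u(s))\,\phi\dV\right|\le L\,t^{\beta/2}\,\|\nabla\phi\|_\infty\qquad\text{for all } t>s>0\,.
\end{equation}
With $\phi=\xi_R$ and $R\to\infty$, this shows that $\int_Mu(t)\dV$ is constant. Its value is $\mu(M)$, by \eqref{init} with $\phi=1$.
\end{proof}

\section{Proof of the uniqueness and trace results}\label{uni}
\subsection{Strategy of the proof}
For $w\in H$ define
\[
D(w):=\inf\left\{\|w-z\|_H^2:\ z\in H\,,\ z\le0\right\}.
\]
The cone $\{z\le0\}$ is closed in $H$, by \eqref{sob}. Hence $D(w)=0$ if and only if $w\le0$. Being the distance from a set, $\sqrt D$ is $1$-Lipschitz on $H$. The choice $z=w-w_+$ shows that
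\begin{equation}\label{upper}
D(w)\le\|w_+\|_H^2=(w,w_+)_H\,.
\end{equation}

If $W$ is the difference of the potentials of two solutions, then $-\Delta W$ and $W_t$ have opposite signs at almost every point. We first show that this alone makes $D(W(t))$ nonincreasing. We then use \eqref{upper} to control $D(W(t))$ as $t\to0$. After a time shift, only one of the two solutions is singular at $t=0$, and it enters \eqref{upper} with a favourable sign.

\subsection{Monotonicity of the distance from the cone}

\begin{lem}\label{key}
Let $f\in L^{q'}(M)$ and $g\in H$ satisfy $fg\le0$ almost everywhere. Then
\[
D(\G f+g)\le D(\G f)+\|g\|_H^2\,.
\]
\end{lem}
\begin{proof}
Write $w:=\G f$. Take $z\in H$ with $z\le0$, and set $\psi:=(z+g)_+$. Where $\psi>0$ we have $g>0$, and so $f\le0$. Together with (b), this gives
\[
(w,\psi)_H=\int_Mf\,\psi\dV\le0\,,\qquad (z,\psi)_H=\|\psi\|_H^2-(g,\psi)_H\,.
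\]
Since $z+g-\psi\le0$, we deduce that
\[
\begin{aligned}
D(w+g)\le\|w-z+\psi\|_H^2&=\|w-z\|_H^2+2(w,\psi)_H+2(g,\psi)_H-\|\psi\|_H^2\\
&\le\|w-z\|_H^2+\|g\|_H^2\,.
\end{aligned}
\]
Now take the infimum over $z$.
\end{proof}

\begin{pro}\label{mono}
Let $u$ and $v$ be weak solutions of the equation, of any sign, and let $W:=\G(v-u)$. Then $t\mapsto D(W(t))$ is nonincreasing on $(0,\infty)$.
\end{pro}
\begin{proof}
By Lemma \ref{pot}, $W$ is locally absolutely continuous in $H$. Since $D$ is locally Lipschitz, $D\circ W$ is locally absolutely continuous as well. At almost every $t$ both are differentiable, and $W'(t)=u^m(t)-v^m(t)$. For such $t$ and $\varepsilon>0$, Lemma \ref{key} applies to $f=v(t)-u(t)$ and $g=\varepsilon W'(t)$, because $s\mapsto s^m$ is increasing. Therefore
\[
D(W(t+\varepsilon))=D\big(W(t)+\varepsilon W'(t)\big)+o(\varepsilon)\le D(W(t))+\varepsilon^2\|W'(t)\|_H^2+o(\varepsilon)\,.
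\]
Thus $(D\circ W)'\le0$ almost everywhere.
\end{proof}

\subsection{Taking the limit as $t\to0$ and proof of Theorem \ref{thmuni}}

\begin{proof}[Proof of Theorem \ref{thmuni}]
Let $u_1,u_2$ be nonnegative weak solutions with datum $\mu$, and fix a sequence $t_n\downarrow0$. By (c) and \eqref{poteq}, the potentials $\G u_i(t)$ are nonnegative and nonincreasing in $t$. Hence $\G u_i(t_n)$ increases almost everywhere to some function $U_i$. Let $0\le\phi\in C_c^\infty(M)$. Since $\G\phi\in C_b(M)\cap L^q(M)$ by (d), monotone convergence and \eqref{init} give
\[
\int_MU_i\,\phi\dV=\lim_{n\to\infty}\int_Mu_i(t_n)\,\G\phi\dV=\int_M\G\phi\,d\mu<\infty\,.
\]
(By weak continuity in $L^{q'}(M)$, an essential limit in \eqref{init} is here a true limit.) So $U_1=U_2$ almost everywhere.

Fix $h>0$ and let $W(t):=\G u_2(t+h)-\G u_1(t)$. Then
\[
0\le W(t_n)_+\le\big(\G u_2(h)-\G u_1(t_n)\big)_+\le\G u_2(h)\in L^q(M)\,.
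\]
As $\G u_2(h)\le U_2=U_1$, the function $(\G u_2(h)-\G u_1(t_n))_+$ tends to zero almost everywhere. By dominated convergence, $\|W(t_n)_+\|_q\to0$. Now \eqref{upper}, \eqref{defG} and $u_1\ge0$ yield
\[
D(W(t_n))\le\int_M\left[u_2(t_n+h)-u_1(t_n)\right]W(t_n)_+\dV\le\sup_{t\ge h}\|u_2(t)\|_{q'}\;\|W(t_n)_+\|_q\longrightarrow0\,.
\]
Proposition \ref{mono}, applied to $u_1$ and $u_2(\cdot+h)$, then shows that $D(W(t))=0$ for all $t>0$. In other words, $\G u_2(t+h)\le\G u_1(t)$. Letting $h\to0$ gives $\G u_2(t)\le\G u_1(t)$, and the reverse inequality follows by symmetry. Since $\G$ is injective, $u_1=u_2$.
\end{proof}

\begin{oss}\label{final}
The assumption $m>1$ entered this proof only in Lemma \ref{pot}, to ensure that $u^m(t)\in H$. For nonnegative $u$ this holds, at almost every $t$, for every $m>0$. Indeed, for $k>0$ the function $(u^m(t)-k)_+$ is bounded, vanishes outside a set of finite measure and has gradient in $L^2(M)$. It belongs to $H$ by (a), and its gradient converges to $\nabla(u^m)(t)$ in $L^2(M)$ as $k\to0$. Hence Theorem \ref{thmuni} is valid for all $m>0$. This includes the fast diffusion range, which the method of \cite{GMP} does not cover (see Remark 6.7 there).

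On manifolds with very negative curvature, uniqueness is known to fail for merely bounded solutions \cite{GMV}. This is consistent with Theorem \ref{thmuni}: Definition \ref{defsol} forces $u^m(t)\in H$, which acts as a Dirichlet condition at infinity.
\end{oss}

\subsection{The initial trace}

\begin{proof}[Proof of Theorem \ref{thmtra}]
Let $A:=\sup_{t>0}\|u(t)\|_1$. We first show that $u$ satisfies \eqref{flux}. Fix $s>0$, and let $v$ be the solution with datum $u(s)$ constructed in Section \ref{exi}. By density and normalization, we can choose the approximate data so that $\|f_n\|_1\le\|u(s)\|_1$ and $f_n\to u(s)$ in $L^1(M)\cap L^{q'}(M)$. Lemma \ref{est} then gives $\|v(t)\|_{q'}\le\|u(s)\|_{q'}$. Together with the initial condition and the uniform convexity of $L^{q'}(M)$, this implies that $v(t)\to u(s)$ strongly in $L^{q'}(M)$ as $t\to0$. Consequently, by \eqref{poteq},
\[
W(t):=\G v(t)-\G u(s+t)\longrightarrow0\quad\text{in } H\quad\text{as } t\to0\,.
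\]
Proposition \ref{mono} yields $D(W(t))=D(-W(t))=0$ for all $t>0$, so that $v=u(s+\cdot)$. Hence $\int_s^{s+t}\|\nabla(u^m)\|_1\,dr\le L\,t^{\beta/2}$ with $L=L(m,N,A)$. Letting $s\to0$, we see that $u$ satisfies \eqref{flux}, and therefore \eqref{lip}.

By \eqref{lip}, $\int_Mu(t)\,\phi\dV$ has a limit as $t\to0$ for every $\phi\in C_c^\infty(M)$. Since $\|u(t)\|_1\le A$, the limit exists for every $\phi\in C_c(M)$ and is represented by a unique $\mu\in\mathcal M_F(M)$. Now take $\phi=\xi_R$ in \eqref{lip}, and let first $s\to0$ and then $R\to\infty$. We obtain $\int_Mu(t)\dV=\mu(M)$ for all $t>0$, which proves \eqref{init} for constants. If $u\ge0$, then $\mu\ge0$ and $\|u(t)\|_1=\mu(M)$, so Lemma \ref{tight} gives \eqref{init} on $C_b(M)$.
\end{proof}

\end{document}
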